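# The constant term and full expansion of deformed Airy determinants, and the exact lower tail of the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Claeys and Ruzza determined the logarithm of a deformed Airy determinant $Q(x,t)$ up to $O(1)$, for large $x$ and bounded $t$. We compute the missing constant, without their analyticity and convexity hypotheses. For a class of weights containing all their examples, we prove an expansion to all orders that is uniform in all $t>0$. We deduce the lower tail probability of the narrow wedge KPZ solution up to a factor $1+o(1)$. We also show that the Painlevé-type function governing the small $t$ limit is elementary in the KPZ case.

## 1. Introduction

### 1.1 Setting

Let $(\mathfrak a_k)$ be the Airy point process. For $x\in\mathbb R$ and $t>0$, put $r_k=t^{-2/3}\mathfrak a_k+x/t$, and let $K$ be the correlation kernel of $(r_k)$. Given $V:\mathbb R\to\mathbb R$, set $F=e^V$, $\sigma=1-1/F$, and
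$$Q(x,t)=\mathbb E\,e^{-\sum_kV(r_k)}=\det(1-\sigma K),\qquad u=\partial_x^2\log Q+\frac x{2t}.$$
We use two classes of weights. In both, $c,\varepsilon>0$ and $\beta\in\mathbb R$.

* **(A)** $V$ is convex, $F$ is entire, $F(z)=1+O(e^{\varepsilon\operatorname{Re}z})$ for $\operatorname{Re}z\le0$, and $F(z)=e^{cz+\beta}(1+O(e^{-\varepsilon\operatorname{Re}z}))$ for $\operatorname{Re}z\ge0$.
* **(B)** $V$ is Lipschitz, and $W=V-\log(1+e^{cr+\beta})$ satisfies $|W|+|W'|=O(e^{-\varepsilon|r|})$.

Class (B) contains (A), and it contains every weight allowed in [CCR], by their Remark 1.2(3). Class (A) contains all their examples. Unlike their hypotheses, it explicitly bounds $F$ in the left half-plane.

The *KPZ weight* is $F=1+e^z$. Let $\mathcal H$ be the narrow wedge solution of $\partial_T\mathcal H=\frac12\partial_X^2\mathcal H+\frac12(\partial_X\mathcal H)^2+\text{white noise}$, and put $H_T=\mathcal H(2T,0)+T/12$. By [ACQ, BG], for this weight
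$$Q(x,t)=\mathbb E\exp(-e^{H_T+x/t}),\qquad t=T^{-1/2}.\tag{1.1}$$

### 1.2 Best previous results

Put $\gamma=c/\pi$, $y=xt/\gamma^2$, $\mathsf f(y)=\frac4{15}(1+y)^{5/2}-\frac4{15}-\frac23y-\frac12y^2$, and
$$j=-\frac1{2\pi}\int\big(V(r)-(cr+\beta)1_{r>0}\big)dr,\qquad\mu=2\gamma j+\frac{\beta^2}{2\pi^2},$$
$$\mathcal P=-\frac{\gamma^6}{t^4}\mathsf f(y)-\frac{\beta\gamma^3}{\pi t^2}\mathsf f'(y)+2\gamma j\sqrt{1+y}-\frac{\log(1+y)}{48}+\Big(\mu+\frac1{24}\Big)\log(\sqrt{1+y}-1)-\mu\log t.$$
Improving on Cafasso and Claeys [CC], Theorem 1.3 of [CCR] states that, for a class of entire log-convex $F$,
$$\log Q=\mathcal P+O(1)\qquad(x\to\infty,\ t\le t_0).\tag{1.2}$$
It also gives $u$ up to $O(x^{-2})$.

Cafasso, Claeys and Ruzza [CaCR, Theorems 1.3, 1.8, 1.14] proved the following for a class containing (A). The function $u$ solves the KdV equation $u_t+2uu_x+\frac16u_{xxx}=0$. The limit $v(x)=\lim_{t\to0}u(x,t)$ exists for $x>0$. As $s=xt^{-1/3}\to\infty$ with $x$ bounded,
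$$\log Q=-\frac{s^3}{12}-\frac{\log s}8+\frac{\log2}{24}+\zeta'(-1)+\int_0^x(x-\xi)\Big(v(\xi)-\frac1{8\xi^2}\Big)d\xi+O(s^{-1}).\tag{1.3}$$
They characterize $v$ by a Riemann–Hilbert problem and relate it to an integro-differential Painlevé V equation.

For $\log\mathbb P(H_T\le-sT^{1/3})$, the bounds of [CCR, Corollary 2.2] refine those of Corwin–Ghosal [CG], Tsai [T] and [CC]. For fixed $T$, their upper and lower bounds differ by order $s^{3/2}\log s$.

For $t\to\infty$ there are the Szegő-type theorem of Basor–Widom [BW] and the large deviation principle of Lin–Tsai [LT]. Higher-order terms were derived non-rigorously in [KLP, LD], and the constant in (1.2) is left undetermined in [LD]. To my knowledge, these are the best results available.

### 1.3 New results

Define
$$h(b)=\frac1\pi\int_{-\infty}^b\frac{V'(r)\,dr}{\sqrt{b-r}},\qquad h_1(b)=\int_{-\infty}^bh,\qquad h_2(b)=\int_{-\infty}^bh_1.$$
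For the KPZ weight these are $-\pi^{-1/2}\operatorname{Li}_\nu(-e^b)$ with $\nu=\frac12,\frac32,\frac52$.

In class (A), $X(b)=tb+h(b)$ is an increasing bijection of $\mathbb R$. Define $a=a(x,t)$ by $X(a)=x$, and put
$$M_i=X^{(i)}(a),\qquad\ell=1+|a|,\qquad\Lambda=t\ell^{3/2}+\ell,$$
$$\mathcal E=\frac t2h_2(a)+\frac12h(a)h_1(a)+\frac{h(a)^3}{12t}-\frac14\int_{-\infty}^ah^2,\qquad\mathcal F_1=-\frac1{24}\log\Big(1+\frac{h'(a)}t\Big).$$
For $k\ge2$, with $\langle\cdot\rangle_k$ denoting the Witten–Kontsevich intersection numbers in genus $k$, put
$$\mathcal F_k=2^{k-1}M_1^{2-2k}\sum_{\sum_{i\ge2}(i-1)n_i=3k-3}\Big\langle\prod_{i\ge2}\tau_i^{n_i}\Big\rangle_k\prod_{i\ge2}\frac{(-M_i/M_1)^{n_i}}{n_i!}.$$
For example, $\mathcal F_2=-\frac{M_4}{576M_1^3}+\frac{29M_2M_3}{2880M_1^4}-\frac{7M_2^3}{720M_1^5}$.

Throughout, $C$ and $c_0$ are positive constants that may change from line to line. Note that $\Lambda\ge c_0\max(x,t)$.

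**Theorem 1 (all orders, all times).** *Let $V$ be in class (A). There is $K_0$ such that, for each $n\ge1$, uniformly for $\max(x,t)\ge K_0$,*
$$\log Q=-\mathcal E+\sum_{k=1}^n\mathcal F_k+O(\Lambda^{-2n}),\qquad u=\frac a2+\sum_{k=1}^n\partial_x^2\mathcal F_k+O(\ell\Lambda^{-2n-2}).$$

**Theorem 2 (the constant).** *Let $V$ be in class (B) and $t_0>0$. As $x\to\infty$, uniformly for $0<t\le t_0$,*
$$\log Q=\mathcal P+\kappa+\mu\log\gamma+o(1),\qquad\kappa=\lim_{b\to\infty}\Big(\frac14\int_{-\infty}^bh^2-\frac{\gamma^2b^2}2-\frac{\beta\gamma b}\pi-\frac\mu2\log b\Big).$$
*In class (A) the error is $O(x^{-2}+t^{3/2}x^{-1/2})$. For the KPZ weight,*
$$\kappa+\mu\log\gamma=\frac16+\zeta'(-1)+\frac{\log\pi}4-\frac{\log2}{12}.$$

**Theorem 3.** *For the KPZ weight, $v(x)=\dfrac1{8x^2}+\dfrac{\pi^2x^2}8$ for all $x>0$.*

**Theorem 4 (exact lower tail).** *Take the KPZ weight and $t=T^{-1/2}$.*

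*(a) Put $m=\frac t2h_1(a)+\frac14h(a)^2$, $B=m-\frac t2h(a)$ and $\xi=x/t-\log m$. As $B\to\infty$, uniformly in $x\in\mathbb R$ and $T>0$,*
$$\mathbb P(H_T\le-\xi)=\frac{e^{m-\mathcal E}}{\sqrt{2\pi B}}\Big(1+\frac{h'(a)}t\Big)^{-1/24}\big(1+O(B^{-1})\big).$$

*(b) If $s\to\infty$ while $x=sT^{-1/6}$ stays bounded, then*
$$\mathbb P(H_T\le-sT^{1/3})\sim2^{1/24}e^{\zeta'(-1)}s^{-1/8}e^{-s^3/12}\,\frac{e^{\pi^2x^4/96}}{\Gamma(1+x^2/4)}.$$

For the KPZ weight $V>V'$, so $h_1>h$ and $B>h(a)^2/4$. Since $\partial_x\xi=B/(tm)$, the level $\xi$ increases from $\frac12\log(4\pi T)$ to $\infty$. If $t$ and $a$ are bounded above, so is $t\xi$. Hence, for $T\ge T_0$ and $\xi=sT^{1/3}$, part (a) applies whenever $sT^{-1/6}\to\infty$. Parts (a) and (b) therefore cover every way of letting $s\to\infty$ with $T\ge T_0$. Part (a) also covers the short-time large deviations, where $T\to0$ with $a$ fixed.

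**Method.** We use the $g$-function of [CC] and [CCR, §4]. The main new points are that a single steepest descent analysis with parameter $\Lambda$ covers the whole region, and that a differential identity in $t$ carries the constant in from $t=\infty$. The link between the Airy process and intersection numbers goes back to Okounkov [O].

## 2. Differential identities

In §§2–4, $V$ is in class (A). Let $E_{ij}$ be the matrix units, $\sigma_3=E_{11}-E_{22}$, and $A=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}$.

The standard Airy matrix $\Phi_{\rm Ai}$ (see [CCR, Appendix A]) is analytic off $\mathbb R$. It has determinant 1, first column $\sqrt{2\pi}(\mathrm{Ai},-i\mathrm{Ai}')^{\mathsf T}$ and jump $I+E_{12}$. For $|\arg\zeta|\le3\pi/5$,
$$\Phi_{\rm Ai}(\zeta)\sim\zeta^{-\sigma_3/4}\Big(I+\sum_{k\ge1}\Phi_k\zeta^{-3k/2}\Big)Ae^{-\frac23\zeta^{3/2}\sigma_3},\qquad\Phi_1=\frac i{48}\begin{pmatrix}0&5\\7&0\end{pmatrix}.\tag{2.1}$$
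The same expansion holds for $\Phi_{\rm Ai}(\zeta)(I\mp E_{21})$ when $2\pi/5\le\pm\arg\zeta\le\pi$. The matrix $\Phi_k$ is diagonal for even $k$ and off-diagonal for odd $k$.

Put $\Phi(z)=t^{\sigma_3/6}\Phi_{\rm Ai}(t^{2/3}(z-x/t))$ and $\theta=-\frac23t(z-x/t)^{3/2}$. The operator $\mathcal K=\sqrt\sigma K\sqrt\sigma$ has kernel $k(s)f(r)/(r-s)$, where
$$f=\sqrt\sigma\,\Phi e_1,\qquad k=\sqrt\sigma\,e_2^{\mathsf T}\Phi^{-1}/(2\pi i).$$
Since $Q>0$, we may define $\hat f=(1-\mathcal K)^{-1}f$. By [IIKS], the matrix
$$Y(z)=I+\int\frac{\hat f(r)k(r)}{z-r}dr\sim I+\frac{Y_1}z+\cdots$$
has determinant 1 and jump $I-2\pi ifk$. Also, $\mathcal K(1-\mathcal K)^{-1}$ has kernel $k(s)Y_+(s)^{-1}Y_+(r)f(r)/(r-s)$. Thus $\Psi=Y\Phi$ has jump $I+F^{-1}E_{12}$ on $\mathbb R$.

Write $\omega[\Psi]=\operatorname{tr}(\sigma_3\Psi^{-1}\Psi')$. Expansions in this section are along $\arg z=\pi/4$.

We need one algebraic fact. Suppose $\Psi=NRw^{-\sigma_3/4}Ae^{g\sigma_3}$, where $w=z-a$, $N$ is constant and lower unitriangular, $\det R=1$, and $R\sim I+R_1/w+R_2/w^2+\cdots$. Since $A\sigma_3A^{-1}=iE_{21}-iE_{12}$, direct multiplication gives
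$$\omega[\Psi]=2g'-iR_{1,12}w^{-3/2}+i(R_{1,21}-2R_{2,12})w^{-5/2}+O(w^{-7/2}),\tag{2.2}$$
$$\Psi_{11}\Psi_{12}=\tfrac i2z^{-1/2}\Big(1+\big(\tfrac a2+2R_{1,11}+R_{1,12}^2\big)z^{-1}+O(z^{-2})\Big).\tag{2.3}$$
The matrix $\Phi$ has this form, with $x/t$ in place of $a$, $g=\theta$, $R_1=\frac{7i}{48t}E_{21}$ and $R_2=\frac{5i}{48t}E_{12}$.

**Lemma 5.** *As $z\to\infty$,*
$$\omega[\Psi]=2\theta'+z^{-3/2}\partial_x\log Q+z^{-5/2}\Big(\frac1{16t}-\frac32\partial_t\log Q\Big)+O(z^{-7/2}),$$
$$\Psi_{11}\Psi_{12}=\tfrac i2z^{-1/2}\big(1+u/z+O(z^{-2})\big).$$

*Proof.* We derive a residue formula of Jimbo–Miwa–Ueno type. Let $\partial$ be $\partial_x$ or $\partial_t$. Then $U=\partial\Phi\,\Phi^{-1}$ is a polynomial in $z$. With $[z^{-1}]$ denoting the coefficient at infinity, $\partial\mathcal K$ has the finite-rank kernel
$$k(s)\frac{U(r)-U(s)}{r-s}f(r)=[z^{-1}]\frac{k(s)U(z)f(r)}{(z-r)(z-s)}.$$
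Partial fractions give $(1-\mathcal K)\frac{\hat f}{z-\cdot}=Y(z)\frac f{z-\cdot}$. Therefore
$$\partial\log Q=-\operatorname{Tr}\big((1-\mathcal K)^{-1}\partial\mathcal K\big)=[z^{-1}]\operatorname{tr}(UY^{-1}Y').$$
By (2.1), $U_x=z^{1/2}\Phi\sigma_3\Phi^{-1}+O(1)$ and $U_t=-\frac23z^{3/2}\Phi\sigma_3\Phi^{-1}+O(1)$. The $O(1)$ terms do not contribute, because $Y^{-1}Y'=O(z^{-2})$. Moreover,
$$\operatorname{tr}(\Phi\sigma_3\Phi^{-1}Y^{-1}Y')=\omega[\Psi]-\omega[\Phi]$$
expands in the powers $z^{-3/2},z^{-5/2},\dots$. Together with (2.2) for $\Phi$, this proves the first formula.

Explicitly, $U_x=i(z-x/t)E_{21}-iE_{12}$, so $\partial_x\log Q=-iY_{1,12}$. The jump of $\Psi$ does not depend on $x$, so $\partial_xY\,Y^{-1}+YU_xY^{-1}$ is a polynomial. The vanishing of the $(1,2)$ entry of its $z^{-1}$ coefficient gives $\partial_x^2\log Q=2Y_{1,11}+Y_{1,12}^2$. Now apply (2.3) to $Y\Phi$. ∎

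## 3. Uniform steepest descent

### 3.1 Scales

By (A), $F$ has no zeros in a region $|\operatorname{Im}z|<c_0(1+|\operatorname{Re}z|)$. After shrinking this region, Cauchy's estimates show that $V''$ decays exponentially in it.

For small $\delta_0$ and $|b-a|<\delta_0\ell$, integrate
$$h'(b)=\frac1\pi\int_{-\infty}^bV''(r)(b-r)^{-1/2}dr$$
along $(-\infty,a-2\delta_0\ell]$ and then along a segment to $b$. This shows that $h'$ is analytic and $O(\ell^{-1/2})$ in that disc.

The function $V''\ge0$ is analytic and not identically zero. Hence $h'(b)\ge c_0(1+b)^{-1/2}$ for $b\ge0$.

Assume from now on that $\max(x,t)\ge K_0$, with $K_0$ large. If $a<0$ then $x<h(0)$, so $t\ge K_0$. In all cases, therefore,
$$M_1\ell^{3/2}\asymp\Lambda,\qquad|X'(b)|\le CM_1\quad\text{for }|b-a|<\delta_0\ell.\tag{3.1}$$
In particular $M_i/M_1=O(\ell^{1-i})$, and $\mathcal F_k=O(\Lambda^{2-2k})$ for $k\ge2$.

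### 3.2 The $g$-function

Put $w=z-a$ and $\eta=w/\ell$. Define $g$ off $(-\infty,a]$ by $g(a)=V(a)/2$ and
$$g'(z)=-t\sqrt w+\frac{\sqrt w}{2\pi}\int_0^\infty\frac{V'(a-p)\,dp}{\sqrt p\,(w+p)}=-t\sqrt w+\frac1\pi\int_0^\infty V''(a-p)\arctan\sqrt{\frac pw}\,dp.\tag{3.2}$$
Then $g_++g_-=V$ on $(-\infty,a)$.

Let $D=\partial_t+a\partial_x$, which is the $t$-derivative at fixed $a$. From the definition of $\mathcal E$,
$$\partial_x\mathcal E=\frac{h_1}2+\frac{h^2}{4t},\qquad\partial_x^2\mathcal E=\frac h{2t},\qquad D\mathcal E=\frac{h_2}2-\frac{h^3}{12t^2},$$
with all functions evaluated at $a$. Expanding (3.2) gives
$$2g'=-2tw^{1/2}+hw^{-1/2}-\tfrac12h_1w^{-3/2}+\tfrac34h_2w^{-5/2}+\cdots.$$
Since $z-x/t=w-h/t$, we obtain, uniformly up to the cut,
$$2g'-2\theta'=-\partial_x\mathcal E\,w^{-3/2}+\tfrac32D\mathcal E\,w^{-5/2}+O(w^{-7/2}).\tag{3.3}$$
It follows that $g-\theta=O(w^{-1/2})$. There is no constant term, because $g_++g_-\to0$ at $-\infty$.

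Let $\phi=2g-V$. Then $\phi'=-2\sqrt w\,\psi$, where
$$\psi(z)=t+\frac1{2\pi}\int_0^\infty\frac{V'(z)-V'(a-p)}{w+p}\frac{dp}{\sqrt p}=\frac12\int_0^1\frac{X'(a+\lambda w)}{\sqrt{1-\lambda}}d\lambda.\tag{3.4}$$
For real $z$, the second equality follows by writing the difference quotient as $\int_0^1V''(a+\lambda w-(1-\lambda)p)\,d\lambda$. It extends analytically to $|\eta|<\delta_0$.

Define $\zeta$ by
$$\zeta^{3/2}=-\tfrac34\phi=M_1w^{3/2}+\tfrac25M_2w^{5/2}+\cdots.$$
By (3.1), there is a fixed $\delta>0$ such that, on $|\eta|\le2\delta$, the map $\zeta$ is conformal and $|\zeta/(M_1^{2/3}w)-1|<1/10$.

**Lemma 6.** *For $|\eta|\ge\delta$, both $e^\phi$ on $(a,\infty)$ and $|Fe^{-2g}|$ on $a+i\mathbb R$ are at most $e^{-c_0\Lambda\sqrt{|\eta|}}$.*

*Proof.* Let $w>0$. By (3.4), $\psi\ge t$, and $\psi\ge t+c_0(\ell+w)^{-1/2}$ if $a\ge0$. If $a<0$, then $\Lambda\asymp t\ell^{3/2}$. In both cases $-\partial_\eta\phi\ge c_0\Lambda\sqrt{\eta/(1+\eta)}$. Integrating gives the first bound.

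Now let $w=i\varrho$ with $\varrho>0$. For $\lambda>0$,
$$-\operatorname{Im}\arctan(\lambda e^{-i\pi/4})=\frac12\operatorname{artanh}\frac{\sqrt2\lambda}{1+\lambda^2}\ge\frac\lambda{\sqrt2(1+\lambda^2)}.$$
So (3.2) gives
$$\sqrt2\,\partial_\varrho\operatorname{Re}g\ge t\sqrt\varrho+\frac1\pi\int_0^\infty V''(a-p)\frac{\sqrt{p\varrho}}{p+\varrho}dp.$$
If $a\ge0$, restrict the integral to $[a+1,a+2]$. If $a<0$, discard it. Either way $\ell\,\partial_\varrho\operatorname{Re}g\ge c_0\Lambda\sqrt{|\eta|}/(1+|\eta|)$.

Integrate, and use $|F(a+i\varrho)|\le CF(a)=Ce^{2g(a)}$. The constant $C$ is absorbed by enlarging $K_0$. The case $\varrho<0$ follows by conjugation. ∎

### 3.3 The small-norm problem

Let $L=I\mp F(z)E_{21}$ when $\operatorname{Re}z<a$ and $\pm\operatorname{Im}z>0$, and let $L=I$ when $\operatorname{Re}z>a$. With $P=w^{-\sigma_3/4}A$, define
$$R=\begin{cases}N^{-1}\Psi Le^{-g\sigma_3}P^{-1},&|\eta|>\delta,\\ N^{-1}\Psi F^{-\sigma_3/2}\Phi_{\rm Ai}(\zeta)^{-1}(\zeta/w)^{-\sigma_3/4},&|\eta|<\delta.\end{cases}\tag{3.5}$$
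The function $(F-1)e^{-2g}$ decays faster than any power in $\operatorname{Re}z\le a$. So (2.1) and (3.3) allow us to choose a constant lower unitriangular $N$ such that $R(\infty)=I$.

The matrix $R$ has no jump inside the disc or on $(-\infty,a)$. On the remaining part of $(a,\infty)$ its jump is $I+e^\phi PE_{12}P^{-1}$. On the vertical rays it is $I\pm Fe^{-2g}PE_{21}P^{-1}$. On the circle, (2.1) gives
$$R_{\rm in}^{-1}R_{\rm out}\sim I+\sum_{k\ge1}J_k,\qquad J_k=\zeta^{-3k/2}w^{-\sigma_3/4}\Phi_kw^{\sigma_3/4}.$$
Each $J_k$ is meromorphic in the disc, with its only pole at $w=0$. Its Laurent coefficients are polynomials in $M_1^{-1},M_2,M_3,\dots$, homogeneous of degree $-k$ in $(M_i)$.

Consider $\tilde R(\eta)=\ell^{\sigma_3/4}R\,\ell^{-\sigma_3/4}$. Its contour is fixed. By (3.1), the $k$-th term of its jump on the circle is $O(\Lambda^{-k})$, with uniform remainders. By Lemma 6, its jumps on the rays are $I+O(e^{-c_0\Lambda\sqrt{|\eta|}})$, and their derivatives obey the same kind of bound.

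Standard small-norm theory now gives, uniformly, $R\sim I+\sum_kR^{(k)}$, where the $k$-th term of $\tilde R$ is $O(\Lambda^{-k})$. The same holds for each coefficient at $\eta=\infty$. The terms are determined by
$$R^{(k)}_{\rm out}-R^{(k)}_{\rm in}=\sum_{i=1}^kR_{\rm in}^{(k-i)}J_i,$$
with $R^{(k)}_{\rm out}$ equal to the polar part of the right side. Thus $R^{(k)}$ is homogeneous of degree $-k$. It is diagonal for even $k$ and off-diagonal for odd $k$. In particular,
$$R^{(1)}_{\rm out}=\frac i{48M_1}\Big[\Big(\frac5{w^2}-\frac{2M_2}{M_1w}\Big)E_{12}+\frac7wE_{21}\Big].$$

Compare Lemma 5 with (2.2), (2.3) and (3.3). We obtain the exact identities
$$\partial_x(\log Q+\mathcal E)=-iR_{1,12},\qquad u=\frac a2+2R_{1,11}+R_{1,12}^2,$$
$$D(\log Q+\mathcal E)=\frac1{24t}-\frac{2i}3(R_{1,21}-2R_{2,12}).$$
Hence, for $n\ge0$,
$$\partial_x(\log Q+\mathcal E)=\sum_{k=1}^np_k+O(\ell^{1/2}\Lambda^{-2n-1}),\qquad u=\frac a2+\sum_{k=1}^nu_k+O(\ell\Lambda^{-2n-2}),\tag{3.6}$$
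$$D(\log Q+\mathcal E)=\frac1{24t}-\frac1{24M_1}+O(\ell^{3/2}\Lambda^{-3})=D\mathcal F_1+O(\ell^{3/2}\Lambda^{-3}).\tag{3.7}$$
Here $p_k$ and $u_k$ are polynomials in $M_1^{-1},M_2,\dots$, homogeneous of degrees $1-2k$ and $-2k$. Also $p_k=O(\ell^{1/2}\Lambda^{1-2k})$, and $p_1=-M_2/(24M_1^2)=\partial_x\mathcal F_1$.

## 4. Proof of Theorem 1

### 4.1 Identifying the coefficients

For $\nu\in\mathbb N$, replace $(F,x,t)$ by $(F^\nu,\nu x,\nu t)$. This leaves $a$ unchanged and multiplies $g$, $\phi$ and the $M_i$ by $\nu$. The bounds of Lemma 6 are raised to the power $\nu$. So §3.3 applies with $\nu\Lambda$ in place of $\Lambda$.

Therefore $u_{F^\nu}(\nu x,\nu t)\sim\sum_{k\ge0}\nu^{-2k}u_k$ locally uniformly as $\nu\to\infty$, where $u_0=a/2$. Such expansions can be differentiated in the sense of distributions. This gives $u_k=\partial_xp_k$ for $k\ge1$. The KdV equation gives
$$M_1^{-1}D(M_1u_k)=\partial_tu_k+\partial_x(au_k)=-\partial_x\sum_{i=1}^{k-1}u_iu_{k-i}-\frac16\partial_x^3u_{k-1}.\tag{4.1}$$
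By homogeneity, $M_1u_k\to0$ as $t\to\infty$ with $a$ fixed. So (4.1) determines the $u_k$ uniquely.

We now use two known facts about the generating series $G_k(t_0,t_1,\dots)$ of genus $k$ intersection numbers.

* **Witten–Kontsevich theorem [K].** The series $U=\sum\epsilon^{2k}\partial_{t_0}^2G_k$ solves $U_{t_1}=UU_{t_0}+\frac{\epsilon^2}{12}U_{t_0t_0t_0}$.
* **Itzykson–Zuber form [IZ, GJV].** Put $a=\partial_{t_0}^2G_0$ and $I_i=\sum_nt_{i+n}a^n/n!$. Then $a=I_0$ and $G_1=-\frac1{24}\log(1-I_1)$. For $k\ge2$, $2^{k-1}G_k$ is our expression $\mathcal F_k$ with $M_i=\delta_{i1}-I_i$.

The variables $a,M_1,M_2,\dots$ in the second fact are algebraically independent. On them, $\partial_{t_0}$ and $-\partial_{t_1}$ act by the same formulas as our $\partial_x$ and $\partial_t$. Hence the functions $\partial_x^2\mathcal F_k$ solve (4.1). They have the same homogeneity as the $u_k$, so $u_k=\partial_x^2\mathcal F_k$.

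Finally, $p_k-\partial_x\mathcal F_k$ is independent of $x$ and tends to $0$ as $x\to\infty$. So $p_k=\partial_x\mathcal F_k$.

### 4.2 The integration constant

Put $\Delta_n=\log Q+\mathcal E-\sum_{k\le n}\mathcal F_k$. At fixed $t$ we have $dx=M_1\,da$, so (3.6) gives
$$|\partial_a\Delta_n|\le C\ell^{-1}\Lambda^{-2n}.$$
The ratio $\Lambda/\ell$ increases with $|a|$. Hence the integral of this bound from $a$ to $\pm\infty$ is $O(\Lambda^{-2n})$ whenever $\pm a\ge0$.

If $a\le0$, then $t\ge K_0$, and every term of $\Delta_n$ vanishes as $a\to-\infty$. Thus $\Delta_n=O(\Lambda^{-2n})$.

If $a\ge0$, then $\Delta_n=\Delta(t)+O(\Lambda^{-2n})$, where $\Delta(t)=\lim_{x\to\infty}\Delta_n$ does not depend on $n$. Comparing the two estimates at $a=0$ gives $\Delta(t)=O(t^{-2})$ as $t\to\infty$.

By (3.6) and (3.7),
$$\partial_t\Delta_1=D\Delta_1-a\,\partial_x\Delta_1=O(\ell^{3/2}\Lambda^{-3}).$$
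This tends to $0$ as $x\to\infty$, locally uniformly in $t>0$. So $\Delta$ is constant, and therefore zero. ∎

## 5. Proof of Theorem 2

### 5.1 Class (A)

For any $V$ in class (B), we have $h_1=\frac1\pi\int^bV(r)(b-r)^{-1/2}dr$ and $h_2=\frac2\pi\int^bV(r)(b-r)^{1/2}dr$. Expanding the kernels as $b\to\infty$ gives
$$\begin{aligned}h&=2\gamma b^{1/2}+\tfrac\beta\pi b^{-1/2}+jb^{-3/2}+O(b^{-5/2}),\\h_1&=\tfrac43\gamma b^{3/2}+\tfrac{2\beta}\pi b^{1/2}-2jb^{-1/2}+O(b^{-3/2}),\\h_2&=\tfrac8{15}\gamma b^{5/2}+\tfrac{4\beta}{3\pi}b^{3/2}-4jb^{1/2}+O(b^{-1/2}).\end{aligned}\tag{5.1}$$
In particular the limit $\kappa$ exists, and it is approached at rate $O(1/b)$.

Now let $V$ be in class (A) and $t\le t_0$. Put $q=\gamma(\sqrt{1+y}-1)/t$, so that $x=tq^2+2\gamma q$. We have $X(q^2)-x=O(1/q)$, and $X'\ge c_0/q$ on $[q^2/2,2q^2]$. Hence $a=q^2+O(1)$.

The function
$$\mathcal G(b)=\frac t2h_2(b)+\frac{x-tb}2h_1(b)+\frac{(x-tb)^3}{12t}-\frac14\int_{-\infty}^bh^2$$
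satisfies $\mathcal G(a)=\mathcal E$ and $\mathcal G'=-\frac14(x-X)^2$. So $\mathcal E=\mathcal G(q^2)+O(q^{-2})$. By (5.1),
$$\mathcal E=\Big[\frac{4t\gamma q^5}{15}+\frac{5\gamma^2q^4}6+\frac{2\gamma^3q^3}{3t}\Big]+\frac\beta\pi\Big[\gamma q^2+\frac{2tq^3}3\Big]-2j(\gamma+tq)-\mu\log q-\kappa+O\Big(\frac1{q^2}+\frac tq\Big).$$
The two brackets equal $\gamma^6t^{-4}\mathsf f(y)$ and $\gamma^3t^{-2}\mathsf f'(y)$. Also $\gamma+tq=\gamma\sqrt{1+y}$, and
$$\mathcal F_1=-\frac1{24}\log\frac{\sqrt{1+y}}{\sqrt{1+y}-1}+O(q^{-2}).$$
Since $1/q\asymp1/x+\sqrt{t/x}$, Theorem 1 gives the assertion with error $O(x^{-2}+t^{3/2}x^{-1/2})$.

### 5.2 The KPZ constant

Here $\gamma=1/\pi$, $\beta=0$, $j=-\pi/12$ and $\mu=-1/6$. We evaluate $I(\epsilon)=\int e^{-2\epsilon b}h(b)^2db$ in two ways as $\epsilon\downarrow0$. Let $\gamma_E$ be Euler's constant.

Integration by parts and the definition of $\kappa$ give
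$$I(\epsilon)=(\pi\epsilon)^{-2}+\tfrac13\big(\log(2\epsilon)+\gamma_E\big)+4\kappa+o(1).$$

On the other hand, $\int e^{-\lambda b}h(b)\,db=\sqrt{\pi/\lambda}/\sin\pi\lambda$ for $\lambda=\epsilon+ip$. Use Plancherel's theorem and $|\pi\lambda/\sin\pi\lambda|^2=1+\frac{\pi^2}3(\epsilon^2-p^2)+O(|\lambda|^4)$ to get
$$I(\epsilon)=\int_0^\infty\frac{dp}{|\lambda||\sin\pi\lambda|^2}=(\pi\epsilon)^{-2}+\frac23+\frac13\log\frac\epsilon2+J+o(1),$$
$$J=\int_0^\infty\Big(\frac1{p\sinh^2\pi p}-\frac1{\pi^2p^3}+\frac{1_{p<1}}{3p}\Big)dp.$$
The number $J$ is the constant Laurent coefficient at $s=0$ of the continuation of
$$\int_0^\infty\frac{p^{s-1}dp}{\sinh^2\pi p}=4(2\pi)^{-s}\Gamma(s)\zeta(s-1).$$
So $J=4\zeta'(-1)+\frac13(\gamma_E+\log2\pi)$. Comparing the two evaluations gives $\kappa=\frac16+\zeta'(-1)+\frac1{12}\log\frac\pi2$. Adding $\mu\log\gamma=\frac16\log\pi$ gives the stated value.

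### 5.3 The tilted process

Let $V$ be in class (A). Write $\tilde{\mathbb E}$ for expectation under the law of $(r_k)$ reweighted by $Q^{-1}e^{-\sum V(r_k)}$.

A ratio of Fredholm determinants shows that this process is determinantal, with kernel
$$\tilde K=F^{-1/2}K(1-\sigma K)^{-1}F^{-1/2}.$$
This is the orthogonal projection onto $F^{-1/2}\operatorname{Ran}K$; see [Bu, ClG]. By the resolvent formula in §2,
$$\tilde K(r,s)=\frac{\det(\mathbf v(s),\mathbf v(r))}{2\pi i(r-s)},\qquad\mathbf v=F^{-1/2}\ell^{\sigma_3/4}N^{-1}\Psi e_1.$$

Let $W$ be real and Lipschitz, with $|W|+|W'|$ exponentially decaying. Put $S_W=\sum W(r_k)$ and $\bar S_W=S_W-\tilde{\mathbb E}S_W$. For $r<a$, put
$$\rho(r)=\frac1\pi\sqrt{a-r}\,\psi(r)=\frac1{2\pi}\int_r^a\frac{X'(b)\,db}{\sqrt{b-r}}.$$

**Lemma 7.** *As $x\to\infty$, uniformly for $t\le t_0$:*

1. $\tilde{\mathbb E}S_W=\int_{-\infty}^aW\rho+o(1)$.
2. $\tilde{\mathbb E}\bar S_W^2\le C\|W\|_{H^1}^2+o(1)$.
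3. $\log\tilde{\mathbb E}e^{-\bar S_W}\le e^{2\|W\|_\infty}\tilde{\mathbb E}\bar S_W^2$.

*The $o(1)$ terms depend on $W$ only through its decay constants.*

*Proof.* Outside the disc, (3.5) gives
$$\mathbf v=\tilde R\,\eta_+^{-\sigma_3/4}A\begin{pmatrix}e^{\phi_+/2}\\1_{r<a}\,e^{-\phi_+/2}\end{pmatrix}.$$
Here $\phi_+$ is imaginary for $r<a$ and negative for $r>a$. Inside the disc, $\mathbf v=\tilde R(\zeta/\eta)^{\sigma_3/4}\Phi_{\rm Ai}(\zeta)e_1$. Hence, on all of $\mathbb R$,
$$|\mathbf v|\le C(|\eta|^{1/4}+|\eta|^{-1/4}).\tag{5.2}$$
Differentiating the first expression gives $\tilde K(r,r)=\rho(r)+O(1/a)$ for $r\le a/2$. Also $\rho(r)\le C\sqrt{a-r}$.

The expected number of points above $a/2$ is at most $C\,\tilde{\mathbb E}\sum V'(r_k)=-Ct\,\partial_x\log Q=O(a^{3/2})$. Thus $\int_{|r|>a/8}e^{-\varepsilon|r|}\tilde K(r,r)\,dr\to0$ for each $\varepsilon>0$. This proves (1).

For (2), use a rescaled smooth cutoff to write $W=W_1+W_2$, with $W_1$ supported in $|r|\le a/4$ and $W_2$ in $|r|\ge a/8$. The variance of $S_{W_2}$ is at most $\int W_2^2\,\tilde K(r,r)\,dr=o(1)$. The variance of $S_{W_1}$ is
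$$\frac12\iint(W_1(r)-W_1(s))^2|\tilde K(r,s)|^2\,dr\,ds.$$
On $[-a/2,a/2]^2$, (5.2) gives $|\tilde K|\le C/|r-s|$, so that part is $O(\|W\|_{H^1}^2)$. By (5.2) again, the rest is $O(\|W\|_2^2/a)$.

Bounds like (3) are due to Breuer and Duits [BD]; here is a direct proof. Let $K_\lambda$ be the orthogonal projection onto $e^{-\lambda W/2}\operatorname{Ran}\tilde K$. Then $\partial_\lambda^2\log\tilde{\mathbb E}e^{-\lambda\bar S_W}=\|(1-K_\lambda)WK_\lambda\|_{HS}^2$, and
$$(1-K_\lambda)WK_\lambda=(1-K_\lambda)e^{-\lambda W/2}\,(1-\tilde K)W\tilde K\,e^{\lambda W/2}K_\lambda.$$
Take norms and integrate twice over $\lambda\in[0,1]$. ∎

### 5.4 Class (B)

Write $V=V_0+W$ with $V_0=\log(1+e^{cr+\beta})$. In this subsection, $a$, $h$ and $\tilde{\mathbb E}$ refer to $V_0$. Thus $Q_V/Q_{V_0}=\tilde{\mathbb E}e^{-S_W}$.

Define $h^W,h_1^W,h_2^W$ from $W$ as in §1.3, and put $j_W=-\frac1{2\pi}\int W$. Lemma 7(1), Fubini's theorem and (5.1) give
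$$\begin{aligned}\tilde{\mathbb E}S_W&=\frac t2h_2^W(a)+\frac12h(a)h_1^W(a)-\frac12\int_{-\infty}^ahh^W+o(1)\\&=-2j_W(\gamma+tq)-\frac12\int_{-\infty}^ahh^W+o(1).\end{aligned}$$
For fixed $c$ and $\beta$, the claimed expansion depends on $V$ only through $2j(\gamma+tq)+\mu\log q+\kappa$. By the definition of $\kappa$, Theorem 2 for $V$ is therefore equivalent to
$$\tilde{\mathbb E}e^{-\bar S_W}\longrightarrow\exp\Big(\frac14\int_{\mathbb R}(h^W)^2\Big).\tag{5.3}$$
By Plancherel, $\int(h^W)^2$ is a constant multiple of $\int|p||\hat W(p)|^2dp$. So the right side of (5.3) is continuous on $H^1$.

Let $f_\lambda=e^{\lambda r-V_0}$. Fix $\lambda_1,\dots,\lambda_n\in(0,c)$ and consider $W_\alpha=\log(1+\sum\alpha_if_{\lambda_i})$. If all $\alpha_i>0$, then $V_0+W_\alpha$ is in class (A), so (5.3) holds by §5.1.

Both sides of (5.3) are holomorphic in $\alpha$ on the convex domain $\{\inf_r\operatorname{Re}(1+\sum\alpha_if_{\lambda_i})>0\}$. The left side is locally uniformly bounded, by Lemma 7 applied to $\operatorname{Re}W_\alpha$. Vitali's theorem extends (5.3) to the whole domain.

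The $f_\lambda$ span a dense subspace of $H^1$. Indeed, if $\varphi\in H^{-1}$ annihilates them, then by analyticity it annihilates $f_{c/2+ip}$ for all real $p$. So $f_{c/2}\varphi$ has zero Fourier transform, and $\varphi=0$.

Approximating $e^W-1$ from this span produces real $W_\alpha$ converging to $W$ in $H^1$. By Cauchy–Schwarz,
$$\tilde{\mathbb E}\big|e^{-\bar S_W}-e^{-\bar S_{W_\alpha}}\big|\le\|\bar S_{W-W_\alpha}\|_2\big(\|e^{-\bar S_W}\|_2+\|e^{-\bar S_{W_\alpha}}\|_2\big).$$
By Lemma 7, the limit superior of this is $O(\|W-W_\alpha\|_{H^1})$. This proves (5.3), and Theorem 2. ∎

## 6. Proof of Theorem 3

We solve the $t=0$ Riemann–Hilbert problem explicitly. Fix $x>0$, let $F=1+e^z$, and put $v_*=\frac1{8x^2}+\frac{\pi^2x^2}8$. Consider the Mehler-type kernel
$$\mathsf k(s)=\frac i2\sqrt{\frac x\pi}\;\frac{\exp\big(\frac{izs}{2\pi}-\frac{i\pi x^2}4\coth\frac s2\big)}{2\sinh\frac s2}.$$
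Direct computation gives
$$(\partial_x^2+2v_*-z)\mathsf k=2\pi i\,\partial_s\mathsf k,\qquad\mathsf k(s-2\pi i)=-e^z\mathsf k(s).$$

Let $y_1$ be the integral of $\mathsf k$ over a small clockwise circle around $0$. For $\pm\operatorname{Im}z\ge0$, let $y_2$ be its integral along a path that leaves $0$ upwards and goes to $\pm\infty$ within $|\operatorname{Im}s|<\pi$.

Both functions solve $\partial_x^2y=(z-2v_*)y$. For real $z$, quasi-periodicity gives
$$y_{2,+}-y_{2,-}=\int_{\mathbb R+i\pi}\mathsf k\,ds=\frac{y_1}{1+e^z}.$$
So the matrix $\Psi_0$ with rows $\mathbf y=(y_1,y_2)$ and $i\partial_x\mathbf y$ has the same jump as $\Psi$.

**Behaviour at infinity.** We use the usual method for large-parameter Kummer functions, as in Temme [Te]. Write
$$\mathsf k=\frac i2\sqrt{\frac x\pi}\,e^{\frac{izs}{2\pi}-\frac{i\pi x^2}{2s}}\,\frac{d(s)}s,$$
where $d$ is analytic for $|s|<2\pi$, is independent of $z$, and has $d(0)=1$. With $s=i\pi xe^\tau/\sqrt z$, the exponent becomes $-x\sqrt z\cosh\tau$.

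For $y_1$, use the circle $\operatorname{Re}\tau=0$. For $y_2$ with $\operatorname{Im}z\ge0$, use the steepest descent path $z^{1/4}\sinh(\tau/2)\in\mathbb R$, which lies in $\operatorname{Re}s\ge0$. Follow it until $|s|=1$, and then continue horizontally to $+\infty$. The horizontal part contributes $O(e^{-c_0|z|})$. The lower half-plane is symmetric.

Now expand $d=\sum d_ns^n$. Uniformly in $\arg z$,
$$\mathbf y\sim\sum_nd_n(-2\pi i\partial_z)^n\mathbf b,\qquad\mathbf b=\big(\sqrt{\pi x}\,I_0(x\sqrt z),\ i\sqrt{x/\pi}\,K_0(x\sqrt z)\big),$$
where $I_0$ and $K_0$ here denote the modified Bessel functions. The remainders after $n$ terms are $O(|z|^{-n/2}|e^{\pm x\sqrt z}|)$ in the two components. The expansion can be differentiated in $x$ under the integral sign.

Using $2z\partial_z\mathbf b=x\partial_x\mathbf b-\mathbf b/2$ and Bessel's equation, it takes the form
$$\mathbf y\sim(1+O(z^{-1}))\,\mathbf b+O(z^{-1})\,\partial_x\mathbf b,$$
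where the coefficients are scalar series in $1/z$.

Define $L$ as in §3.3, with $0$ in place of $a$. The classical expansions of the Bessel functions then give
$$\Psi_0L=(N_0+O(z^{-1}))\,z^{-\sigma_3/4}Ae^{x\sqrt z\sigma_3},\tag{6.1}$$
with $N_0$ lower unitriangular and a full expansion in $1/z$. Liouville's theorem gives $\det\Psi_0=1$.

Consequently $\Pi=y_1y_2$ satisfies $2\Pi\Pi_{xx}-\Pi_x^2=4(z-2v_*)\Pi^2+1$. It follows that
$$y_1y_2=\tfrac i2z^{-1/2}\big(1+v_*/z+O(z^{-2})\big).$$

**Comparison with $t>0$.** The matrix $\Psi Le^{\frac23tz^{3/2}\sigma_3}$ also has the form (6.1). It has the same jump as $\Psi_0L$ on $\mathbb R_-$. Its off-diagonal jump entries differ from those of $\Psi_0L$ by the factor $e^{-\frac43tz^{3/2}}$ on $\mathbb R_+$, and by $e^{\frac43tz^{3/2}}$ on $i\mathbb R$. Both factors are $1+O(t|z|^{3/2})$.

Hence the ratio $\Psi Le^{\frac23tz^{3/2}\sigma_3}(\Psi_0L)^{-1}$ has jump $I+O(te^{-c_0\sqrt{|z|}})$. After a lower unitriangular normalization, small-norm theory shows that its $z^{-1}$ coefficient is $O(t)$. By (2.3) and Lemma 5, $u(x,t)=v_*(x)+O(t)$. ∎

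**A consistency check.** By Theorem 3, the integral in (1.3) equals $\pi^2x^4/96$. On the other hand, as $t\to0$ with $x$ fixed,
$$\mathcal P=-\frac{s^3}{12}-\frac{\log s}8+\frac{\pi^2x^4}{96}-\frac16-\frac18\log\frac{\pi^2}2+o(1).$$
Adding the constant of Theorem 2 reproduces the Tracy–Widom constant $\frac{\log2}{24}+\zeta'(-1)$ in (1.3). The proof of Theorem 2 did not use that constant.

## 7. Proof of Theorem 4

Put $Z=e^{H_T+x/t}$. By (1.1), $\mathbb Ee^{-\lambda Z}=Q(x+t\log\lambda,t)$ for $\lambda>0$.

### Part (a)

We use exponential tilting, as in the Bahadur–Rao theorem. If $x,t<K_0$, then $a$ is bounded above and $B$ is bounded. So §§3–4 apply when $B$ is large. Also $B\le m\le C\Lambda$.

Reweight the law of $Z$ by $e^{-Z}/Q$. Its Laplace transform becomes
$$\frac{Q(x+t\log(1+\lambda),t)}{Q(x,t)}=\tilde{\mathbb E}\prod_k\frac1{1+\lambda\sigma(r_k)}.$$
Thus the tilted $Z$ can be realized as $\sum_k\sigma(r_k)\mathsf e_k$. Here $(r_k)$ is the process of §5.3, and the $\mathsf e_k$ are independent standard exponential variables. We have
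$$\mathbb P(H_T\le-\xi)=\mathbb P(Z\le m)=Qe^m\,\tilde{\mathbb E}[e^{Z-m};Z\le m].\tag{7.1}$$

By (3.6) with $n=0$, the tilted mean and variance of $Z$ are
$$m_*=-t\,\partial_x\log Q=m+O(1),\qquad B_*=m_*+t^2\partial_x^2\log Q=B+O(1).$$
Let $S=\sum\sigma(r_k)^2$ and $b=\tilde{\mathbb E}S$. Then $B_*=b+\widetilde{\operatorname{Var}}\sum\sigma(r_k)$. This lies in $[b,2b]$, because $\tilde K$ is Hermitian.

**Small frequencies.** The tilted characteristic function is $\chi(p)=\det(1+\tilde Kf\tilde K)$, where $f=ip\sigma/(1-ip\sigma)$. For complex $|p|\le1/4$,
$$|f-ip\sigma|\le\sigma^2,\qquad\|\tilde Kf\tilde K\|\le\tfrac13,\qquad\|\tilde Kf\tilde K\|_{HS}^2\le b.$$
The trace series therefore gives $\log\chi(p)=ipm_*+O(b)$ on this disc. By Cauchy's estimates, for $|p|\le1/8$,
$$\log\chi(p)=ipm_*-\tfrac12B_*p^2+i\kappa_3p^3+O(bp^4),$$
where $\kappa_3=O(b)$ is real. Hence, for real $|p|\le p_0$ with $p_0$ a small constant,
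$$\operatorname{Re}\frac{\chi(p)e^{-ipm}}{1-ip}=e^{-B_*p^2/2}+O\big((p^2+bp^4+b^2p^6)e^{-B_*p^2/4}\big).\tag{7.2}$$

**Large frequencies.** Let $\Omega=\{S\ge b/4\}$. The inequality $\det(1-M)\le e^{-\operatorname{Tr}M}$ for $0\le M\le1$ gives $\tilde{\mathbb E}e^{-S}\le e^{-(1-1/e)b}$. So $\tilde{\mathbb P}(\Omega^c)\le e^{-b/3}$.

Since $1+p^2\sigma^2\ge(1+p^2)^{\sigma^2}$, the function $\chi_\Omega(p)=\tilde{\mathbb E}[e^{ipZ};\Omega]$ satisfies
$$|\chi_\Omega|\le(1+p^2)^{-b/8},\qquad|\chi_\Omega-\chi|\le e^{-b/3}.$$

Fourier inversion, these two bounds and (7.2) give
$$\tilde{\mathbb E}[e^{Z-m};Z\le m]=\frac1{2\pi}\int_{\mathbb R}\frac{\chi_\Omega(p)e^{-ipm}}{1-ip}dp+O(e^{-b/3})=\frac{1+O(B^{-1})}{\sqrt{2\pi B}}.$$
Insert this into (7.1) and apply Theorem 1 with $n=1$.

### Part (b)

Here $t\to0$. By passing to subsequences, we may assume $x^2/4\to\nu\in[0,\infty)$. By (1.3) and Theorem 3, for each $\lambda>0$,
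$$\frac{Q(x+t\log\lambda,t)}{Q(x,t)}\longrightarrow\lambda^{-\nu}.$$
The left side is the Laplace transform of the measure $\mathbb P(Z\in\cdot)/Q(x,t)$. The right side is the Laplace transform of the measure with distribution function $r^\nu/\Gamma(1+\nu)$, which is continuous at $r=1$.

Pointwise convergence of Laplace transforms implies convergence of distribution functions at continuity points [F, XIII.1, Theorem 2a]. Therefore
$$\mathbb P(H_T\le-sT^{1/3})=\mathbb P(Z\le1)\sim\frac{Q(x,t)}{\Gamma(1+\nu)}.$$
Applying (1.3) and Theorem 3 once more completes the proof. ∎
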